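\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of uniqueness for elliptic K3 surfaces\\ with a fibre of type $I_{19}$ or $I_{14}^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sch\"utt and Schweizer showed that in characteristic different from $2$ there is exactly one elliptic K3 surface with section for each of the maximal fibre types $I_{19}$ and $I_{14}^*$. Their proof for $I_{19}$ is a machine-assisted elimination. We prove the theorem by hand. A comparison of degrees reduces both cases to finding the divisors of $1-D^3$, where $D$ is a polynomial of degree at most one.
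\end{abstract}

\section{Introduction}

By the work of Kodaira \cite{Kodaira} and Tate \cite{Tate}, the singular fibres of an elliptic surface with section fall into two infinite series $I_n$, $I_n^*$ and six further types. On a K3 surface only finitely many members of each series occur. The largest are $I_{19}$ and $I_{14}^*$, both in characteristic zero (see Shioda \cite{Sh-max}) and in odd characteristic (Sch\"utt \cite{S-max}).

Over $\mathbb C$, either fibre determines the surface. Shioda \cite{Sh-max} obtained this through the connection with polynomial identities found by Birch \cite{BCHS} and Hall \cite{Hall}, whose uniqueness is due to Stothers \cite{St}. Sch\"utt and Schweizer \cite[Theorem~1]{SS} extended the result to every odd characteristic. The purpose of this note is to give a short proof of their theorem.

\begin{Theorem}[Sch\"utt--Schweizer]\label{thm}
Let $k$ be an algebraically closed field of characteristic $\neq 2$. Up to isomorphism, exactly one elliptic K3 surface with section over $k$ has a fibre of type $I_{19}$, and exactly one has a fibre of type $I_{14}^*$.
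\end{Theorem}

The argument also shows that the two types are maximal (Corollary~\ref{Cor:max}), and it gives the polynomial version of the theorem \cite[Theorem~2]{SS}.

\begin{Theorem}[Sch\"utt--Schweizer]\label{thmDS}
Assume in addition that the characteristic is not $3$, and let $M\in\{3,4\}$. If $f,g\in k[T]$ have degrees $2M$, $3M$ and $f^3\ne g^2$, then $\deg(f^3-g^2)\geq M+1$. Equality holds for exactly one pair, up to affine substitutions in $T$ and scalings $(f,g)\mapsto(\lambda^2f,\lambda^3g)$.
\end{Theorem}

The only earlier proof known to us that covers all odd characteristics is that of \cite{SS}. It puts the Weierstrass equation into a normal form and sets the top coefficients of the discriminant equal to zero. For $I_{19}$ this gives nine equations in eleven unknowns. They are solved by first finding the two families with a fibre of type $I_{18}$, using factorisations carried out by machine.

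We start from the same normal form, written as $Y^2=X^3+AX^2+2BX+C$, but we do not introduce the coefficients of $A,B,C\in k[T]$. Instead we consider
\[
D=B^2-AC,\qquad E=AD+BC,\qquad G=BD+C^2.
\]
The main observation is that a maximal fibre at $\infty$ forces $D$ and $E$ to have degree at most one, and $G$ to be a non-zero constant. After scaling to $G=1$, the problem becomes the single equation
\[
C\,(C+DE)=1-D^3,
\]
whose solutions can be read off. No odd characteristic needs separate treatment. The further results of \cite{SS}, on characteristic $2$, are not considered here.

Section~\ref{s:form} derives the normal form from Tate's algorithm, and Section~\ref{s:key} reduces the problem to the above equation. We solve it for the two fibre types in Sections~\ref{s:14} and~\ref{s:19}.

\textbf{Conventions:} The field $k$ is algebraically closed of characteristic $\ne2$, and elliptic surfaces have a section. Isomorphisms respect the fibration and the zero section, but may act non-trivially on the base. We always have $M\in\{3,4\}$, and $\deg 0=-\infty$.

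\section{The Weierstrass form in characteristic $\neq2$}\label{s:form}

We use two standard facts; see \cite{SSh} for the first, and \cite{Tate} or \cite[IV.9]{Silverman} for the second.

(a) The elliptic K3 surfaces are the elliptic surfaces over $\PP^1$ which admit an everywhere minimal equation
\[
Y^2=F(X)=X^3+a_2X^2+a_4X+a_6,\qquad a_{2i}\in k[T],\quad \deg a_{2i}\le 4i.
\]
Minimality at $\infty$ refers to the coordinates $s=1/T$, $x=X/T^4$, $y=Y/T^6$. If $\Delta\neq0$ is the discriminant of $F$, then the discriminant in these coordinates vanishes to order $24-\deg\Delta$ at $s=0$.

(b) Let $n\geq1$, and consider an equation $y^2=P(x)$, where $P$ is a monic cubic over $k[[s]]$ whose discriminant has order $v$. The equation is minimal of type $I_n$ if and only if $v=n$ and $P$ has exactly two distinct roots modulo $s$. It is minimal of type $I_n^*$ if and only if $v=n+6$ and, for some $c\in k$, the cubic $s^{-3}P(c+sx)$ is integral and has exactly two distinct roots modulo $s$.

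Accordingly, we call $F$ \emph{nodal of weight $M$} if $\deg a_{2i}\le Mi$ for $i=1,2,3$ and the cubic
\[
F_\infty(X)=T^{-3M}F(T^MX)\big|_{T=\infty}\in k[X]
\]
has exactly two distinct roots. By (a) and (b), an elliptic K3 surface with a fibre $I_n$ or $I_n^*$ at $\infty$, where $n\geq1$, is given by a nodal cubic of weight $M=4$ or $M=3$ respectively, and
\begin{equation}\label{eq:n}
n=6M-\deg\Delta .
\end{equation}
Conversely, every nodal cubic of weight $M$ with $0\le\deg\Delta<12$ defines such a surface, because the bound on $\deg\Delta$ ensures minimality at the finite places. Thus $I_{19}$ and $I_{14}^*$ both correspond to $\deg\Delta=M+1$.

We call two cubics \emph{equivalent} if they are related by affine substitutions in $T$, translations $X\mapsto X+u(T)$ with $\deg u\le M$, and scalings $F(X)\mapsto\lambda^3F(X/\lambda)$ with $\lambda\in k^*$. These operations preserve nodality and $\deg\Delta$. Since $\lambda$ is a square in $k$, equivalent cubics define isomorphic elliptic surfaces.

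\begin{Lemma}\label{Lem:form}
A nodal cubic of weight $M$ is equivalent to one of the form
\begin{equation}\label{eq:form}
F=X^3+AX^2+2BX+C,\qquad \deg A=M,\quad \deg B<M,\quad \deg C<3M.
\end{equation}
\end{Lemma}

\begin{proof}
Translate $X$ by a constant multiple of $T^M$ so that the double root of $F_\infty$ is $0$. Then $\deg a_2=M$, $\deg a_4<2M$ and $\deg a_6<3M$. If $\deg a_4\geq M$, let $u$ be the monomial for which $2a_2u$ cancels the leading term of $a_4$. As $\deg u<M$, the translation $X\mapsto X+u$ preserves the three degree conditions. It replaces $a_4$ by $a_4+2a_2u+3u^2$, which has smaller degree. Repeat until $\deg a_4<M$.
\end{proof}

\section{Reduction to a single equation}\label{s:key}

For a cubic (\ref{eq:form}), define
\begin{equation}\label{eq:DEG}
D=B^2-AC,\qquad E=AD+BC,\qquad G=BD+C^2.
\end{equation}
Scaling by $\lambda$ multiplies $A,B,C,D,E,G$ by $\lambda,\lambda^2,\dots,\lambda^6$ respectively. The discriminant of $F$ is
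\begin{align}
\Delta&=4A^2B^2-4A^3C+36ABC-32B^3-27C^2\label{eq:d1}\\
&=4(A^2-9B)D+4B^3-27C^2\label{eq:d2}\\
&=4AE-32BD-27C^2.\label{eq:d3}
\end{align}
We shall also need two identities:
\begin{align}
BE-CD&=ABD+C(B^2-D)=AG,\label{eq:AG}\\
CE+D^2&=D(AC+D)+BC^2=BG.\label{eq:BG}
\end{align}

\begin{Proposition}\label{Prop:key}
Up to equivalence, the nodal cubics of weight $M$ with $0\leq\deg\Delta\le M+1$ are exactly the cubics $X^3+AX^2+2BX+C$ with
\begin{equation}\label{eq:AB}
B=CE+D^2,\qquad A=BE-CD,
\end{equation}
where $C,D,E\in k[T]$ satisfy
\begin{equation}\label{eq:key}
C\,(C+DE)=1-D^3,\qquad \deg C=M-2,\quad \deg D=M-3,\quad\deg E=1.
\end{equation}
All of them have $\deg\Delta=M+1$.
\end{Proposition}

\begin{proof}
Take $F$ in the form (\ref{eq:form}) with $0\le\deg\Delta\le M+1$. The formulas (\ref{eq:d1})--(\ref{eq:AG}) give one degree bound each.
\begin{itemize}
\item If $\deg C\geq M-1$, then $A^3C$ has larger degree than every other term on the right of (\ref{eq:d1}), so that $\deg\Delta>3M$. Hence $\deg C\le M-2$.
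\item In (\ref{eq:d2}), the polynomials $\Delta$, $B^3$, $C^2$ have degree at most $3M-3$, while $A^2-9B$ has degree $2M$. Hence $\deg D\le M-3$.
\item In (\ref{eq:d3}), both $BD$ and $C^2$ have degree at most $2M-4\le M$. Hence $\deg E\le1$.
\item In (\ref{eq:AG}), we have $\deg BE\le M$ and $\deg CD\le 2M-5<M$. Hence $G\in k$.
\end{itemize}

Suppose that $G=B^3-ABC+C^2$ is zero. Then $B\neq0$, for otherwise $C=0$ and $\Delta=0$. The quotient $r=C/B$ satisfies the monic equation $r^2-Ar+B=0$, so it lies in $k[T]$, and $B=r(A-r)$. The two factors add up to $A$, so one of them has degree at least $M$. This contradicts $0\leq\deg B<M$.

We may therefore scale to $G=1$. Now (\ref{eq:AG}) and (\ref{eq:BG}) become (\ref{eq:AB}), and substituting $B=CE+D^2$ into $BD+C^2=1$ gives $C(C+DE)=1-D^3$. Since $BE=A+CD$ has degree $M$, we have $\deg B=M-1$ and $\deg E=1$. Then $AC=B^2-D$ gives $\deg C=M-2$, and $BD=1-C^2$ gives $\deg D=M-3$. This proves (\ref{eq:key}).

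Conversely, let $C,D,E$ satisfy (\ref{eq:key}) and define $B,A$ by (\ref{eq:AB}). Then $\deg B=M-1$ and $\deg A=M$, so the cubic is nodal of weight $M$. Moreover $BD+C^2=1$, whence
\begin{align*}
B^2-AC&=B(B-CE)+C^2D=D(BD+C^2)=D,\\
AD+BC&=BDE+C(B-D^2)=E(BD+C^2)=E.
\end{align*}
So $D$ and $E$ agree with the polynomials in (\ref{eq:DEG}), and (\ref{eq:d3}) shows that $\deg\Delta=M+1$.
\end{proof}

In view of (\ref{eq:n}), the last assertion recovers the known maximality.

\begin{Corollary}\label{Cor:max}
An elliptic K3 surface over $k$ has no fibre $I_n$ with $n>19$ and no fibre $I_n^*$ with $n>14$.
\end{Corollary}

In solving (\ref{eq:key}) we may still make affine substitutions in $T$ and scale by sixth roots of unity. Scaling by a cube root of unity $\omega$ fixes $C$ and multiplies $D$ by $\omega$. Scaling by $-1$ fixes $D$ and changes the sign of $C$.

\section{Fibre type $I_{14}^*$}\label{s:14}

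By Section~\ref{s:form}, the following proposition proves Theorem~\ref{thm} for the type $I_{14}^*$.

\begin{Proposition}\label{Prop:14}
Up to equivalence, there is exactly one nodal cubic of weight $3$ with $\deg\Delta=4$. It defines the surface
\[
Y^2=X^3+(T^3-2T)\,X^2+2(1-T^2)\,X+T.
\]
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{Prop:key} with $M=3$. The linear polynomial $C$ divides the constant $1-D^3$, so $D^3=1$ and $C+DE=0$. Scale so that $D=1$, and choose the coordinate $T$ so that $C=T$. This leaves only
\[
(C,D,E)=(T,\;1,\;-T),
\]
which does satisfy (\ref{eq:key}). By (\ref{eq:AB}), $B=1-T^2$ and $A=T^3-2T$.
\end{proof}

\begin{Remark}
Formula (\ref{eq:d3}) gives $\Delta=-4T^4+13T^2-32$. The model in \cite[\S3]{SS} is obtained by substituting $T\mapsto iT$ and scaling by $i$, where $i^2=-1$.
\end{Remark}

\section{Fibre type $I_{19}$}\label{s:19}

The next proposition completes the proof of Theorem~\ref{thm}.

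\begin{Proposition}\label{Prop:19}
Up to equivalence, there is exactly one nodal cubic of weight $4$ with $\deg\Delta=5$. It defines the surface
\[
Y^2=X^3+(T^4+3T^3+6T^2+7T+4)\,X^2-2(T^3+2T^2+3T+2)\,X+T^2+T+1.
\]
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{Prop:key} with $M=4$. Now $D$ is linear and $C$ is quadratic, so $C+DE$ is a linear factor of $1-D^3$. Thus
\[
C+DE=\gamma\,(1-\omega D)\qquad\text{with }\gamma\in k^*,\quad\omega^3=1.
\]
(In characteristic $3$ this holds with $\omega=1$.) After scaling by $\omega$ we may assume that $\omega=1$, and we choose the coordinate $T$ so that $D=T$. Then
\[
C+TE=\gamma\,(1-T),\qquad \gamma\,C=1+T+T^2.
\]
At $T=0$ these equations give $\gamma^2=1$. Scaling by $-1$ if necessary, we get $\gamma=1$. This leaves only
\[
(C,D,E)=(T^2+T+1,\;T,\;-T-2),
\]
which does satisfy (\ref{eq:key}). By (\ref{eq:AB}), $B=-(T^3+2T^2+3T+2)$ and $A=T^4+3T^3+6T^2+7T+4$.
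\end{proof}

\begin{Remark}
Here $\Delta=-(4T^5+15T^4+38T^3+61T^2+62T+59)$, and $A^2-6B$ is Hall's polynomial of degree $8$, as it appears in \cite[Proposition~1.1]{ST}. The substitution $T\mapsto-T-1$ gives the model in \cite[\S4]{SS}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thmDS}]
The cubic $F=X^3-3fX-2g$ has discriminant $108(f^3-g^2)$. If this has degree at most $M+1$, then $F_\infty$ has a multiple root. The root is not triple, because $\deg f=2M$. So $F$ is nodal of weight $M$, and the degree equals $M+1$ by Proposition~\ref{Prop:key}. By Propositions~\ref{Prop:14} and~\ref{Prop:19}, $F$ is unique up to equivalence. A monic cubic has only one translate without quadratic term, so $(f,g)$ is unique in the stated sense. For the cubics in the two propositions, this translate has $9f=A^2-6B$ and $54g=-2A^3+18AB-27C$. These have degrees $2M$ and $3M$, which proves existence.
\end{proof}

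\begin{Remark}
When $G=1$, the triples $(B,C,A)$ and $(D,C,-E)$ both solve $xyz=x^3+y^2-1$, and they are related by $BD=1-C^2$. Passing from a divisor to its cofactor in this way is a classical device for equations of this shape. It was used by Mordell \cite{Mordell}; see Koll\'ar and Li \cite{KL} for a recent account. Proposition~\ref{Prop:key} shows that a maximal fibre places the Weierstrass coefficients on such a surface, and that one step of this descent is enough.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BCHS} Birch, B.~J., Chowla, S., Hall, M.~Jr., Schinzel, A.: \emph{On the difference $x^3-y^2$}, Norske Vid.~Selsk.~Forh.~{\bf 38} (1965), pp.~65--69.

\bibitem{Hall} Hall, M.~Jr.: \emph{The Diophantine equation $x^3-y^2=k$}, in: Computers in number theory (Oxford, 1969), Academic Press (1971), pp.~173--198.

\bibitem{Kodaira} Kodaira, K.: \emph{On compact analytic surfaces II, III}, Ann.~of Math.~(2) {\bf 77} (1963), pp.~563--626; {\bf 78} (1963), pp.~1--40.

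\bibitem{KL} Koll\'ar, J., Li, J.: \emph{The Mordell--Schinzel conjecture for cubic diophantine equations}, arXiv:2412.12080 (2024).

\bibitem{Mordell} Mordell, L.~J.: \emph{The congruence $ax^3+by^3+c\equiv0\pmod{xy}$, and integer solutions of cubic equations in three variables}, Acta Math.~{\bf 88} (1952), pp.~77--83.

\bibitem{S-max} Sch\"utt, M.: \emph{The maximal singular fibres of elliptic K3 surfaces}, Arch.~Math.~(Basel) {\bf 87} (2006), pp.~309--319.

\bibitem{SS} Sch\"utt, M., Schweizer, A.: \emph{On the uniqueness of elliptic K3 surfaces with maximal singular fibre}, Ann.~Inst.~Fourier {\bf 63} (2013), pp.~689--713. Cited with the numbering of arXiv:0712.3873.

\bibitem{SSh} Sch\"utt, M., Shioda, T.: \emph{Elliptic surfaces}, in: Algebraic geometry in East Asia (Seoul, 2008), Adv.~Stud.~Pure Math.~{\bf 60} (2010), pp.~51--160.

\bibitem{ST} Sch\"utt, M., Top, J.: \emph{Arithmetic of the [19,1,1,1,1,1] fibration}, Comment.~Math.~Univ.~St.~Pauli {\bf 55} (2006), pp.~9--16.

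\bibitem{Sh-max} Shioda, T.: \emph{The elliptic K3 surfaces with a maximal singular fibre}, C.~R.~Acad.~Sci.~Paris, Ser.~I {\bf 337} (2003), pp.~461--466.

\bibitem{Silverman} Silverman, J.~H.: \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Math.~{\bf 151}, Springer (1994).

\bibitem{St} Stothers, W.~W.: \emph{Polynomial identities and Hauptmoduln}, Quart.~J.~Math.~Oxford (2) {\bf 32} (1981), pp.~349--370.

\bibitem{Tate} Tate, J.: \emph{Algorithm for determining the type of a singular fibre in an elliptic pencil}, in: Modular functions of one variable IV, Lecture Notes in Math.~{\bf 476}, Springer (1975), pp.~33--52.

\end{thebibliography}
\end{document}
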